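# A short proof of the Phillips–Shimotsu theorem on nonstationary local Whittle estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips and Shimotsu (2004) described the local Whittle estimator of a memory parameter $d>1/2$. It is consistent for $d\le1$, its limit law changes at $d=3/4$ and at $d=1$, and it converges to $1$ if $d>1$ or if there is a trend. We give one short, self-contained proof of all these results, under weaker hypotheses. The main step is to write the fractional process as an average of AR(1) processes, after which the hardest term is bounded by the Cauchy–Schwarz inequality. We also correct a side assertion about the scale estimate.

## 1. The theorem and its history

Let $d>\frac12$, $\alpha>\frac12$, $\mu\in\mathbb R$, and

$$X_t=X_0+\mu t^\alpha+\sum_{k=0}^{t-1}a_ku_{t-k},\qquad a_k=\frac{\Gamma(k+d)}{\Gamma(d)\,k!}\sim\frac{k^{d-1}}{\Gamma(d)}.$$

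Put $\lambda_j=2\pi j/n$, $z_j=e^{i\lambda_j}$ and $I_j=(2\pi n)^{-1}|\sum_{t=1}^nX_tz_j^t|^2$. The local Whittle estimator $\hat d$ minimizes, over a compact interval $\Theta$, the function

$$R(\theta)=\log\hat G(\theta)-\frac{2\theta}m\sum_{j=1}^m\log\lambda_j,\qquad \hat G(\theta)=\frac1m\sum_{j=1}^m\lambda_j^{2\theta}I_j .$$

We use two hypotheses.

**(A)** The real process $u_t=\sum_{k\ge0}c_k\varepsilon_{t-k}$ has $\sum c_k^2<\infty$, $E(\varepsilon_t\mid\mathcal F_{t-1})=0$ and $E(\varepsilon_t^2\mid\mathcal F_{t-1})=1$, where $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$. The $\varepsilon_t^2$ are uniformly integrable. The spectral density of $u$ satisfies $f(\lambda)\to G_0\in(0,\infty)$ as $\lambda\to0$. Also $m\to\infty$ and $m/n\to0$.

**(B)** In addition to (A), $E(\varepsilon_t^4\mid\mathcal F_{t-1})$ is bounded by a constant, and for some $\beta\in(0,2]$,

$$f(\lambda)=G_0+O(|\lambda|^\beta)\ \text{ as }\lambda\to0,\qquad \sqrt m\,(m/n)^\beta\to0 .$$

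Throughout, $U,U',W$ are independent standard normal variables, and $\Rightarrow$ denotes convergence in law.

**Theorem.**

1. *Assume (A), $\mu=0$, $d\le1$ and $d\in\Theta$. Then $\hat d\to d$ in probability. Both $\hat G(d)$ and $(n/m)^{2(\hat d-d)}\hat G(\hat d)$ converge in law to $G_0$ if $d<1$, and to $G_0(1+W^2)$ if $d=1$.*

2. *Assume (B), $\mu=0$, and that $d$ is interior to $\Theta$. Put $J=(2\pi)^{2d-2}\Gamma(d)^{-2}(2d-1)^{-3}(1-d)$. Then*

$$\begin{aligned}
\sqrt m\,(\hat d-d)&\Rightarrow U/2 &&(\tfrac12<d<\tfrac34),\\
\sqrt m\,(\hat d-d)&\Rightarrow U/2+JW^2 &&(d=\tfrac34),\\
m^{2-2d}(\hat d-d)&\Rightarrow JW^2 &&(\tfrac34<d<1),\\
\sqrt m\,(\hat d-d)&\Rightarrow \frac{\sqrt{1+2W^2}}{2(1+W^2)}\,U &&(d=1).
\end{aligned}$$

3. *Assume (A), and that $d>1$ or $\mu\ne0$. Then $\hat d$ converges in probability to the point of $\Theta$ nearest to $1$. In particular, $\hat d\to1$ if $1\in\Theta$.*

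### Previous results

Robinson [11] proved consistency and asymptotic normality for $|d|<\frac12$. For partial sums of stationary processes, Velasco [13] extended consistency to $d<1$ and normality to $d<\frac34$. The theorem above is due, under stronger hypotheses, to Phillips and Shimotsu [10, Theorems 3.1, 3.2, 4.1, 4.2 and 5.1]. Shao and Wu [12] later treated nonlinear processes and the partial-sum model, under global conditions on the short-memory component.

The simplest earlier proof of the whole theorem that I know is the original one. It consists of seven lemmas and five separate proofs, and fills most of a 37-page paper. It also imports Phillips's representation of the discrete Fourier transform [9] and several estimates from inside Robinson's proofs. One of these is the Bartlett approximation of the periodogram of $u$ by that of $\varepsilon$. That approximation is itself technical, and it also underlies the later treatments [4, 12].

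### What is new

The main contribution is the proof, which makes three simplifications.

* **An average of AR(1) processes replaces the expansion of the Fourier transform (§4).** In [10] the remainder of that expansion needs repeated summation by parts, logarithmic tail conditions and a fourth-moment calculation. Here one scalar integral controls it.
* **No Bartlett approximation is used (§3).** Continuity of $f$ at zero already makes the low Fourier coefficients of $u$ asymptotically orthonormal in operator norm. This lets us treat their quadratic forms directly.
* **One convexity lemma handles the estimator in every regime (§2).** We need no splitting of $\Theta$, no uniform law of large numbers and no preliminary convergence rate.

The hypotheses are also weaker. Assumptions 1, 3 and 4 of [10] imply (A), and Assumptions 1′, 3′ and 4′ imply (B). We do not need Assumptions 2 and 2′ (differentiability), 5′ (tail sums) or 6′ (Hölder continuity). Constancy of the conditional third and fourth moments and the logarithm in the bandwidth condition are dropped as well.

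Several ingredients have precedents. The decisive role of the endpoint $X_n$ was identified in [9, 10]. Beta mixtures of autoregressions as a source of long memory go back to Granger [6]. Convexity of $R$ is known (see [1]), and its use in asymptotics is standard [8]. Dalla, Giraitis and Hidalgo [3] reduce consistency in the stationary case to a law of large numbers for periodograms. Lemma 3 is a variant of known limit theorems for quadratic forms [2, 5], and we prove it in full.

**A correction.** Theorem 3.1 of [10] states the limit of $\hat G(\hat d)$ without the factor $(n/m)^{2(\hat d-d)}$. Part 1 gives that statement whenever $(\hat d-d)\log(n/m)\to0$ in probability. This holds, for example, in the setting of part 2 if $m\ge n^c$ for some $c>0$.

In general the printed statement is false. Take $u_t$ i.i.d. normal, $d=0.6$ and $m=\lfloor\log n\rfloor$. All the assumptions of [10] hold. By part 2, $|\hat d-d|\log(n/m)\to\infty$ in probability, so by part 1, $|\log\hat G(\hat d)|\to\infty$ in probability. The conclusions about $\hat d$ are unaffected. (The condition $1\in\Theta$ in part 3 is implicit in [10].)

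### Tools and conventions

We quote two textbook facts about martingale difference arrays $\zeta_t=\zeta_{nt}$ [7, Corollary 3.1 and Theorem 2.10].

* *Central limit theorem.* If $\sum E(\zeta_t^2\mid\mathcal F_{t-1})$ tends in probability to a constant $v$, and $\sum E\zeta_t^21\{|\zeta_t|>\delta\}\to0$ for every $\delta>0$, then $\sum\zeta_t\Rightarrow N(0,v)$.
* *Burkholder's inequality*, combined with Minkowski's: $\|\sum\zeta_t\|_4^2\le K\sum\|\zeta_t\|_4^2$.

Here $\|\cdot\|_p$ is the $L^p$ norm of a random variable. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. Constants $K$ do not depend on $n$ or $j$, and $n$ is large. Unmarked sums over $j$ run from $1$ to $m$.

Adding a constant to $X$ does not change $I_j$, and rescaling $X$ does not change $\hat d$. We therefore assume

$$X_0=0,\qquad 2\pi G_0=1 .$$

## 2. Convexity

Let $\nu_j=\log j-m^{-1}\log m!$, so that $\sum\nu_j=0$. By Stirling's formula, $\nu_j=1+\log(j/m)+o(1)$ uniformly in $j$. Riemann sums give, for integers $k\ge0$ and real $p>-1$,

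$$\frac1m\sum_j\nu_j^k\,(j/m)^p\to\int_0^1(1+\log x)^kx^p\,dx.\tag{1}$$

In particular $m^{-1}\sum\nu_j^2\to1$. Call nonrandom real weights $q_j=q_{nj}$ *admissible* if $\sum q_j^2=O(m)$.

**Lemma 1.** *For nonrandom $d_*>0$ and $s_n>0$, put*

$$\xi_j=s_n(1-z_j)^{d_*}\sum_{t=1}^nX_tz_j^t,\qquad S=\sum_j\nu_j|\xi_j|^2 .$$

*Suppose that $Z=Z_n$ converges in law to an almost surely positive limit, and that*

$$\frac1m\sum_jq_j\big(|\xi_j|^2-Z\big)=o_p(1)\quad\text{for all admissible }q.\tag{2}$$

*Then $\hat d$ converges in probability to the point of $\Theta$ nearest to $d_*$. If $d_*\in\Theta$, both $\hat G(d_*)$ and $(n/m)^{2(\hat d-d_*)}\hat G(\hat d)$ equal $(Z+o_p(1))/(2\pi ns_n^2)$. If $d_*$ is interior to $\Theta$, then*

$$\hat d-d_*=-\frac{S/m+O_p(m^2/n^2)}{2Z+o_p(1)}.\tag{3}$$

*Proof.* Put $\rho_j=(\lambda_j/|1-z_j|)^{2d_*}=1+O(m^2/n^2)$ and

$$M(h)=\frac1m\sum_j\rho_je^{2h\nu_j}|\xi_j|^2 .$$

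Let $\bar\lambda\sim2\pi m/(en)$ be the geometric mean of $\lambda_1,\dots,\lambda_m$. Then

$$\hat G(d_*+h)=\frac{\bar\lambda^{2h}M(h)}{2\pi ns_n^2},\qquad R(d_*+h)=\log M(h)+\text{const}.\tag{4}$$

For $|h|\le\frac18$ and $0\le k\le3$ we have $\rho_j|\nu_j|^ke^{2h\nu_j}\le K(1+\nu_j^4)(j/m)^{-1/4}$, and the right side is admissible by (1). So (1) and (2) give, for each such $h$ and $k$,

$$M(h)=\frac{e^{2h}}{1+2h}Z+o_p(1),\qquad M''(0)=4Z+o_p(1),\qquad \sup_{[-1/8,\,1/8]}|M^{(k)}|=O_p(1).$$

Fix $0<h\le\frac18$. Since $e^x>1+x$ for $x\neq0$, both $M(h)$ and $M(-h)$ exceed $M(0)$ with probability tending to one. On this event $M$ is a nonconstant sum of exponentials with nonnegative coefficients. It is therefore strictly convex, and its minimizer $\tilde h$ on $\mathbb R$ lies in $(-h,h)$. Thus $\tilde h=o_p(1)$. By convexity, $\hat d$ is the point of $\Theta$ nearest to $d_*+\tilde h$. This proves the first claim.

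If $d_*\in\Theta$, the bound on $M'$ gives $M(\hat d-d_*)=Z+o_p(1)$, and (4) gives the second claim. If $d_*$ is interior, then with probability tending to one

$$0=M'(\hat d-d_*)=M'(0)+(\hat d-d_*)(4Z+o_p(1)),$$

by the bound on $M'''$. Finally $M'(0)=2S/m+O_p(m^2/n^2)$, by (2) with $q_j=|\nu_j|$. ∎

Under (B), the term $O_p(m^2/n^2)$ in (3) is $o_p(m^{-1/2})$, because $\beta\le2$.

## 3. The short-memory process

Everything will be expressed through

$$w_j=n^{-1/2}\sum_{t=1}^nu_tz_j^t,\qquad V=n^{1/2-d}\sum_{t=1}^na_{n-t}u_t .$$

### Linear forms

For $g\in\mathbb C^n$ write $u(g)=\sum g_tu_t$ and $\hat g(\lambda)=\sum g_te^{it\lambda}$. Write $\mathrm{TV}(g)=\sum_{t\in\mathbb Z}|g_t-g_{t-1}|$, with $g$ extended by zeros. Since $2\pi f=|\sum c_ke^{ik\lambda}|^2$, Parseval's identity gives

$$E|u(g)|^2-\|g\|^2=\int_{-\pi}^\pi|\hat g|^2(f-G_0),\qquad |E\,u(g)\varepsilon_s|\le\int_{-\pi}^\pi|\hat g|\sqrt f .\tag{5}$$

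If $g_t=r_tz_j^t$ with $|j|\le m$, summation by parts gives

$$|\hat g(\lambda)|\le\frac{\mathrm{TV}(r)}{|1-e^{i(\lambda+\lambda_j)}|}\le\frac{\pi\,\mathrm{TV}(r)}{|\lambda|}\qquad(2\lambda_m\le|\lambda|\le\pi).\tag{6}$$

The density $f$ is integrable, and it is bounded on a fixed neighbourhood of $0$. Using Parseval on that neighbourhood and (6) outside it, we get

$$\Big\|\sum_{t=1}^nr_tz_j^tu_t\Big\|_2\le K\big(\|r\|+\mathrm{TV}(r)\big)\qquad(|j|\le m).\tag{7}$$

Call a sequence $g=g^{(n)}$ *low-pass* if $\|g\|=O(1)$ and $\hat g\to0$ uniformly on $\delta\le|\lambda|\le\pi$ for every $\delta>0$. Such sequences form a vector space. By (6) we have two examples.

* **(i)** $g_t=n^{-1/2}\sum_{|j|\le m}b_jz_j^t$ with $\|b\|=O(1)$. Here $\|g\|=\|b\|$, and $|\hat g(\lambda)|\le K\sqrt{m/n}/|\lambda|$ in the range of (6).
* **(ii)** $g_t=n^{1/2-d}a_{n-t}$, the weights of $V$. Here $\|g\|^2\to\sigma^2:=\Gamma(d)^{-2}(2d-1)^{-1}$. Since $a_k$ is positive and monotone, $\mathrm{TV}(g)=2\max g_t\to0$.

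**Lemma 2.** *Under (A), every low-pass $g$ satisfies $E|u(g)|^2-\|g\|^2\to0$ and $\sup_s|E\,u(g)\varepsilon_s|\to0$.*

*Proof.* In (5), the integrals over $|\lambda|\ge\delta$ tend to $0$. Those over $|\lambda|<\delta$ are bounded by $K\sup_{0<|\lambda|<\delta}|f-G_0|$ and $K(\int_{-\delta}^\delta f)^{1/2}$, respectively. Let $\delta\to0$. ∎

Write the real vector $(\sqrt2\operatorname{Re}w_j,\sqrt2\operatorname{Im}w_j)_{j\le m}$ as $P\varepsilon$. Here $\varepsilon=(\varepsilon_s)_{s\le n}$, and $P$ has $2m$ square-summable rows and columns $P_s$. For any sequence of real unit vectors $v$, we have $v^\top P\varepsilon=u(g)$ with $g$ of type (i) and $\|g\|=1$. Applying Lemma 2 to nearly extremal choices of $v$ gives

$$\|PP^\top-\mathrm{Id}\|\to0,\qquad \sup_s\|P_s\|\to0.\tag{8}$$

In particular $\max_j|E|w_j|^2-1|\to0$, and

$$\Big\|\sum_jb_jw_j\Big\|_2\le K\|b\|\qquad(b\in\mathbb C^m).\tag{9}$$

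### Quadratic forms

For real $q_j$ we have $\sum q_j|w_j|^2=\varepsilon^\top A\varepsilon$. Here $A=P^\top DP$, and $D$ is diagonal with each $q_j/2$ repeated twice. By (8), $P^\top$ is asymptotically an isometry, so

$$\begin{gathered}
\|A\|\le K\max_j|q_j|,\qquad 2\|A\|_F^2=(1+o(1))\sum_j q_j^2,\qquad \sum_s|A_{ss}|\le K\sum_j|q_j|,\\
\sum_sA_{ss}^2\le\sup_s\|P_s\|^2\,\|DP\|_F^2=o\Big(\sum_j q_j^2\Big).
\end{gathered}\tag{10}$$

**Lemma 3.** *Assume (A). Let $A=A_n$ be real symmetric operators of finite rank, and $b=b_n$ real vectors, on $\ell^2(\{t\le n\})$. Both are nonrandom.*

* *(a) If $\|A\|_F\to0$ and $\sum|A_{tt}|=O(1)$, then $\varepsilon^\top A\varepsilon-\operatorname{tr}A=o_p(1)$.*
* *(b) If $\|b\|^2\to v_1$ and $\sup|b_t|\to0$, then $b^\top\varepsilon\Rightarrow N(0,v_1)$.*
* *(c) Assume (B), and let $b$ be as in (b). If $2\|A\|_F^2\to v_2$, $\|A\|\to0$ and $\sum A_{tt}^2\to0$, then $b^\top\varepsilon+\varepsilon^\top A\varepsilon-\operatorname{tr}A\Rightarrow N(0,v_1+v_2)$.*

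*Proof.* Delete the indices below $-N_n$. If $N_n$ is large enough, this changes the norms and sums in the hypotheses by $o(1)$, and the random variables by $o(1)$ in $L^1$. So we may assume that the matrices are finite. Let $L$ be the strictly lower triangular part of $A$. Then

$$\varepsilon^\top A\varepsilon-\operatorname{tr}A=2\sum_t\varepsilon_t(L\varepsilon)_t+\sum_tA_{tt}(\varepsilon_t^2-1),\tag{11}$$

and both sums are martingales.

(a) The first term of (11) has variance $4\|L\|_F^2\to0$. In the second, split $\varepsilon_t^2$ according to whether it exceeds $C$, and centre both parts conditionally. This bounds its $L^1$ norm by

$$C\|A\|_F+2\sum_t|A_{tt}|\cdot\sup_sE\varepsilon_s^21\{\varepsilon_s^2>C\}.$$

Let $n\to\infty$ and then $C\to\infty$.

(b) Apply the martingale central limit theorem. Uniform integrability gives the Lindeberg condition.

(c) The second term of (11) has variance at most $K\sum A_{tt}^2\to0$. Deleting the diagonal of $A$ preserves the hypotheses, so assume $A=L+L^\top$. Our variable is then $\sum\varepsilon_t\psi_t$, where $\psi=b+2L\varepsilon$ is predictable.

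In the identity $AL=L^2+L^\top L$, the matrix $L^2$ is strictly lower triangular. So the symmetric matrix $L^\top L$ agrees with $AL$ on and above the diagonal, and

$$\|L^\top L\|_F^2\le2\|AL\|_F^2\le2\|A\|^2\|L\|_F^2\to0 .$$

The sum of the conditional variances is

$$\|\psi\|^2=\|b\|^2+4b^\top L\varepsilon+4\varepsilon^\top L^\top L\varepsilon .$$

The middle term has variance at most $16\|L^\top L\|\,\|b\|^2\to0$. By (a) applied to $L^\top L$, the last term is $4\|L\|_F^2+o_p(1)=v_2+o_p(1)$.

Finally, put $\tau_t=b_t^2+\sum_sL_{ts}^2$. Then $\sum\tau_t=O(1)$ and $\max\tau_t\le\max b_t^2+\|A\|^2\to0$. Burkholder's inequality gives

$$\sum_t E(\varepsilon_t\psi_t)^4\le K\sum_t E\psi_t^4\le K\sum_t\tau_t^2\to0,$$

which implies the Lindeberg condition. ∎

Define

$$Q=m^{-1/2}\sum_j\nu_j|w_j|^2,\qquad T=(2/m)^{1/2}\sum_j\nu_j\operatorname{Re}(\bar z_jw_j).$$

**Corollary 4.** *Under (A), $\|V\|_2\le K$, $V\Rightarrow\sigma W$, and*

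$$\frac1m\sum_jq_j(|w_j|^2-1)=o_p(1)\quad\text{for all admissible }q.\tag{12}$$

*Under (B), $(Q,V)\Rightarrow(U,\sigma W)$. If also $d=1$, then $(Q,V,T)\Rightarrow(U,W,U')$.*

*Proof.* For real low-pass $g$ we have $u(g)=b^\top\varepsilon$ with $b_s=E\,u(g)\varepsilon_s$. Lemma 2 says that $\|b\|^2=\|g\|^2+o(1)$ and $\sup|b_s|\to0$. Example (ii) and Lemma 3(b) now give the claims about $V$. For (12), apply (10) and Lemma 3(a) to the weights $q_j/m$, and use $\max_j|E|w_j|^2-1|\to0$.

Now assume (B). Split the first integral in (5) at $|\lambda|=2\lambda_m$ and use (6):

$$\big|E|w_j|^2-1\big|\le K\lambda_m^\beta+\frac Kn\int_{2\lambda_m}^\pi\frac{f(\lambda)+G_0}{\lambda^2}\,d\lambda\le K\big((m/n)^\beta+1/m\big)=o(m^{-1/2}).$$

Since $\sum\nu_j=0$, it follows that $EQ\to0$. By (10), the matrix of $Q$ satisfies the hypotheses of Lemma 3(c) with $v_2=1$. The Cramér–Wold device gives the limit of $(Q,V)$.

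The weights of $T$ are $(2/(mn))^{1/2}\sum_j\nu_j\cos((t-1)\lambda_j)$. They are of type (i), and their norm tends to $1$. When $d=1$, they are orthogonal to the constant weights of $V$, and $\sigma=1$. The same argument gives the limit of $(Q,V,T)$. ∎

## 4. Proof of parts 1 and 2

Let $\mu=0$ and $\frac12<d\le1$. We apply Lemma 1 with $d_*=d$ and $s_n=n^{-1/2}$.

For $d<1$, let $\omega$ be the beta law on $(0,1)$ with density proportional to $x^{d-1}(1-x)^{-d}$. For $d=1$, let $\omega$ be the unit mass at $1$. Euler's beta integral gives $a_k=\int x^k\,\omega(dx)$. Hence

$$X_t=\int Y_t(x)\,\omega(dx),\qquad\text{where}\quad Y_t(x)=xY_{t-1}(x)+u_t,\quad Y_0(x)=0 .$$

Also $\int(1-xz)^{-1}\omega(dx)=(1-z)^{-d}$. This holds for $|z|<1$ by the binomial series, and for $z=z_j$ by continuity.

Multiply the recursion by $z_j^t$ and sum over $t$. Since $z_j^n=1$,

$$(1-xz_j)\sum_{t=1}^nY_t(x)z_j^t=\sqrt n\,w_j-xz_jY_n(x).$$

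Dividing by $1-xz_j$ and integrating gives the exact identity

$$\xi_j=w_j-\phi_jV_j,\qquad V_j=n^{1/2-d}\int\kappa_j(x)Y_n(x)\,\omega(dx),\tag{13}$$

where

$$\phi_j=z_j\,\big(n(1-z_j)\big)^{d-1},\qquad \kappa_j(x)=\frac{x(1-z_j)}{1-xz_j}.$$

Note that $|\phi_j|=(2\pi j)^{d-1}(1+o(1))$ uniformly in $j$. Replacing $\kappa_j$ by $1$ turns $V_j$ into $V$.

### The case $d=1$

Here (13) reads $\xi_j=w_j-z_jV$, so

$$|\xi_j|^2=|w_j|^2+V^2-2V\operatorname{Re}(\bar z_jw_j).$$

For admissible $q$, (9) gives $m^{-1}\sum q_j\bar z_jw_j=O_p(m^{-1/2})$. Together with (12), this proves (2) with $Z=1+V^2$. Lemma 1 gives part 1.

Since $\sum\nu_j=0$, we have $S=\sqrt m\,(Q-\sqrt2\,VT)$. Under (B), (3) and Corollary 4 give

$$\sqrt m\,(\hat d-1)\Rightarrow-\frac{U-\sqrt2\,WU'}{2(1+W^2)} .$$

Given $W$, this is centred normal with variance $(1+2W^2)/(4(1+W^2)^2)$, as claimed.

### The case $\frac12<d<1$

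The identity $|1-xz_j|^2=(1-x)^2+x|1-z_j|^2$ shows that $|\kappa_j|\le1$ and $1-x\le|1-xz_j|$. The triangle inequality then gives $4j/n\le|1-z_j|\le2|1-xz_j|$. Fix $0<\eta<d-\frac12$. We obtain

$$|1-\kappa_j(x)|=\frac{1-x}{|1-xz_j|}\le\min\Big(1,\frac{n(1-x)}j\Big)\le\Big(\frac{n(1-x)}j\Big)^\eta .$$

By (7) with $j=0$ and $r_t=x^{n-t}$,

$$\|Y_n(x)\|_2\le K\min\big(n,(1-x)^{-1}\big)^{1/2}.$$

Let $p\in\{0,\eta\}$. Splitting at $x=\frac12$, and substituting $y=n(1-x)$ for $x>\frac12$, we get

$$n^{1/2-d}\int\big(n(1-x)\big)^p\|Y_n(x)\|_2\,\omega(dx)\le Kn^{1/2-d+p}+K\int_0^\infty y^{p-d}\min(1,y^{-1/2})\,dy\le K.\tag{14}$$

The last integral converges at $0$ because $d<1$, and at infinity because $p<d-\frac12$. By Minkowski's inequality,

$$\|V_j\|_2\le K,\qquad\|V_j-V\|_2\le Kj^{-\eta}.\tag{15}$$

By (13) and (15), $E\big||\xi_j|^2-|w_j|^2\big|\le Kj^{d-1}$. For admissible $q$, Cauchy–Schwarz gives $m^{-1}\sum|q_j|j^{d-1}\to0$. So (12) yields (2) with $Z=1$, and Lemma 1 gives part 1.

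For part 2, expand the square in (13):

$$S=\sqrt m\,Q-2\operatorname{Re}\sum_j\nu_j\overline{\phi_jV_j}\,w_j+\sum_j\nu_j|\phi_j|^2|V_j|^2 .\tag{16}$$

In the middle sum, the random factor $Y_n(x)$ does not depend on $j$, so we can sum over $j$ inside the integral. Cauchy–Schwarz, (9), (14) and (1) give

$$\begin{aligned}
E\Big|\sum_j\nu_j\overline{\phi_jV_j}\,w_j\Big|
&\le n^{1/2-d}\int\|Y_n(x)\|_2\,\Big\|\sum_j\nu_j\overline{\phi_j\kappa_j(x)}\,w_j\Big\|_2\,\omega(dx)\\
&\le K\Big(\sum_j\nu_j^2j^{2d-2}\Big)^{1/2}=O(m^{d-1/2})=o(\sqrt m).
\end{aligned}$$

In the last sum of (16), replace $|V_j|^2$ by $V^2$. By (15) and (1), the $L^1$ error is at most $K\sum|\nu_j|j^{2d-2-\eta}=O(m^{2d-1-\eta})$. By (1) again,

$$m^{1-2d}\sum_j\nu_j|\phi_j|^2\to(2\pi)^{2d-2}\int_0^1(1+\log x)x^{2d-2}dx=(2\pi)^{2d-2}\frac{2d-2}{(2d-1)^2}=-\frac{2J}{\sigma^2}.$$

Under (B), substitution in (3) gives

$$\hat d-d=m^{-1/2}\big(-Q/2+o_p(1)\big)+m^{2d-2}\big(J\,(V/\sigma)^2+o_p(1)\big).$$

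By Corollary 4, $(-Q,V/\sigma)\Rightarrow(U,W)$. The first term dominates for $d<\frac34$ and the second for $d>\frac34$. They have the same order at $d=\frac34$. This gives the three remaining limit laws. ∎

## 5. Proof of part 3

Put $\gamma=d$ if $\mu=0$, and $\gamma=\max(d,\alpha+\frac12)$ otherwise. Then $\gamma>1$. Fix $0<\eta<\min(\frac12,\gamma-1)$. We apply Lemma 1 with $d_*=1$ and $s_n=n^{1/2-\gamma}$.

Summation by parts gives

$$\xi_j=-z_jH+s_n\sum_{t=1}^n(X_t-X_{t-1})z_j^t,\qquad H=s_nX_n=n^{d-\gamma}V+\mu n^{\alpha+1/2-\gamma}.\tag{17}$$

By Corollary 4, $\|H\|_2\le K$. Moreover $H$ converges in law to $\sigma W$, to $\sigma W+\mu$, or to $\mu\ne0$. Each limit is almost surely nonzero. We show that the other term in (17) is negligible.

Suppose that $p>\eta$ and that a sequence $e_k$ satisfies

$$|e_k|\le K(k+1)^{p-1},\qquad|e_{k+1}-e_k|\le K(k+1)^{p-2}.$$

We have $|\sum_{l=0}^kz_j^l|\le\min(k+1,n/j)\le(k+1)^{1-\eta}(n/j)^\eta$. So summation by parts gives, for $N<n$,

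$$\Big|\sum_{k=0}^Ne_kz_j^k\Big|\le K(n/j)^\eta\Big(n^{p-\eta}+\sum_{k=1}^nk^{p-\eta-1}\Big)\le Kn^pj^{-\eta}.\tag{18}$$

*The trend.* Take $e_k=(k+1)^\alpha-k^\alpha$ and $p=\alpha$. By (18), the trend contributes at most $K|\mu|n^\alpha j^{-\eta}\le Kn^{\gamma-1/2}j^{-\eta}$ to the sum in (17).

*The stochastic part.* Take $e_k=a_k-a_{k-1}$, with $a_{-1}=0$. The contribution to the sum in (17) is

$$\sum_{t=1}^nr_tz_j^tu_t,\qquad r_t=\sum_{k=0}^{n-t}e_kz_j^k .$$

The $e_k$ and their differences are the Taylor coefficients of $(1-z)^{1-d}$ and $(1-z)^{2-d}$. They are therefore $O(k^{d-2})$ and $O(k^{d-3})$, and (18) applies with $p=\gamma-1\ge d-1$. Hence

$$\|r\|\le Kn^{\gamma-1/2}j^{-\eta},\qquad \mathrm{TV}(r)\le2\sum_{k<n}|e_k|\le Kn^{\gamma-1}\le Kn^{\gamma-1/2}j^{-\eta}.$$

By (7), this contribution has $L^2$ norm at most $Kn^{\gamma-1/2}j^{-\eta}$.

Altogether $\|\xi_j+z_jH\|_2\le Kj^{-\eta}$, so $E\big||\xi_j|^2-H^2\big|\le Kj^{-\eta}$. Since $m^{-1}\sum|q_j|j^{-\eta}\to0$ for admissible $q$, (2) holds with $Z=H^2$. Lemma 1 completes the proof. ∎
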